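\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\hypK}{\mathbf{K}}
\newcommand{\hypF}{\mathbf{F}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\hmeas}{\mathcal{H}}
\newcommand{\hdim}{\dim_{\mathcal{H}}}
\newcommand{\fdim}{\dim_{\mathrm{F}}}
\newcommand{\hmetric}{\operatorname{d}_{\mathcal{H}}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\st}{\,:\,}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the $\bPi^0_3$-completeness of Salem sets}
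\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of a theorem of Marcone and Valenti: the closed Salem subsets of $[0,1]^d$, and those of $\R^d$, form a $\bPi^0_3$-complete family. We also recover their classification of the conditions $\dim(A)>p$ and $\dim(A)\ge p$ for the Hausdorff and the Fourier dimension. All the lower bounds come from one construction, which turns a sequence $(a_n)$ in $[0,d]$ into a compact Salem set of dimension $\liminf_n a_n$. The proof is the same for every $d$ and assumes no result on the existence of Salem sets.
\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{2020 \textit{Mathematics Subject Classification}: Primary: 03E15; Secondary: 28A78, 42B10.}}

\tableofcontents

\section{Introduction}

A closed set $A\subset\R^d$ that carries a measure with rapidly decaying Fourier transform cannot be too small: its Fourier dimension $\fdim(A)$ is at most its Hausdorff dimension $\hdim(A)$. The sets for which equality holds are the \emph{Salem sets}. Examples of fractional dimension were first obtained by probabilistic methods (\cite{Salem,Kahane}). Arithmetic examples are due to Kaufman \cite{Kaufman} on the line and to Fraser and Hambrook \cite{FH} in arbitrary dimension.

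Answering a question of Slaman, Marcone and Valenti \cite{MV} located the closed Salem sets in the Borel hierarchy (for $[0,1]$, in joint work with Reimann and Slaman). Their classification is displayed below. Here $X$ is $[0,1]^d$ or $\R^d$, with $d\ge1$, and $\hypF(X)$ is the space of closed subsets of $X$ with the Fell topology.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
$0\le p<d$ & $\{A\in\hypF(X)\st \hdim(A)>p\}$ & $\bSigma^0_2$-complete\\
$0<p\le d$ & $\{A\in\hypF(X)\st \hdim(A)\ge p\}$ & $\bPi^0_3$-complete\\
$0\le p<d$ & $\{A\in\hypF(X)\st \fdim(A)>p\}$ & $\bSigma^0_2$-complete\\
$0<p\le d$ & $\{A\in\hypF(X)\st \fdim(A)\ge p\}$ & $\bPi^0_3$-complete\\
\hline
\multicolumn{2}{|c|}{$\{A\in\hypF(X)\st A\text{ is Salem}\}$} & $\bPi^0_3$-complete\\
\hline
\end{tabular}
\end{center}

The lower bounds are proved in \cite{MV} in two stages. First, the construction of a known Salem set is interrupted and restarted each time a given binary sequence takes the value $1$. This is done once for $d=1$, using Kaufman's theorem in the form given by Bluhm \cite{Bluhm}, and again for general $d$, using the theorem of Fraser and Hambrook. Then infinitely many of the resulting sets are glued together. The later effective treatment \cite{MVeff} also relies on Kaufman's theorem.

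In this paper we prove the whole table by a simpler argument. We shrink the support of a smooth density infinitely many times, and at step $n$ we aim at a dimension $a_n$ of our choice. Fourier decay persists if \emph{all but finitely many} steps respect it, whereas the Hausdorff dimension is small as soon as \emph{infinitely many} steps provide a small cover. Both dimensions of the limit set are therefore $\liminf_n a_n$ (Theorem~\ref{thm:liminf}). A lower limit already has the required quantifier structure, so each reduction amounts to a formula for $a_n$.

There is thus no restarting, no gluing and no separate case $d=1$. The theorems of Kaufman and of Fraser and Hambrook give way to Lemma~\ref{lem:step}, which is a moment computation. We also dispense with three other tools of \cite{MV}: Frostman's lemma, the countable stability of the Fourier dimension on closed sets, and a projection lemma for $\bSigma^0_2$ sets. Only textbook facts are quoted.

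The ingredients have the following sources. Multiplying repeatedly by smooth periodic functions with small non-constant Fourier coefficients is Kaufman's scheme (see \cite{Bluhm,Hambrook}; the latter also computes dimensions of Salem sets in terms of a lower limit). Smoothed random point masses are used in K\"orner's approach to Salem sets (see \cite{Korner,CS,Denson}), and Lemma~\ref{lem:step} is an approximation lemma of the kind used there. Our contribution is to let the exponent vary freely from step to step, so that the construction itself becomes the reduction. The upper bound for the Hausdorff dimension goes back to Mattila and Mauldin \cite{MM}. From \cite{MV} we keep the use of compactness of the space of measures, the comparison of the two dimensions through rational thresholds, and the final step of adjoining a set of Fourier dimension $0$.

\medskip
Section~\ref{sec:background} fixes the notation and lists the facts we quote. Section~\ref{sec:cube} contains the proof for $[0,1]^d$, and Section~\ref{sec:Rd} transfers it to $\R^d$. In Section~\ref{sec:final} we note a shortcut for readers who take the existence of Salem sets for granted.

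\section{Background}
\label{sec:background}

Our reference for geometric measure theory is \cite{Mattila}. For $s>0$, the \emph{Hausdorff content} $\hmeas^s_\infty(A)$ of $A\subset\R^d$ is the infimum of $\sum_i\diam(U_i)^s$ over the countable covers $\{U_i\}_i$ of $A$. Allowing only open covers gives the same value. The content is positive for $s<\hdim(A)$ and zero for $s>\hdim(A)$, and this determines the \emph{Hausdorff dimension}. Recall that $\hdim(\bigcup_n A_n)=\sup_n\hdim(A_n)$.

Write $\br{\xi}:=1+|\xi|$, so that
\begin{equation}\label{eq:weight}
\br{\xi}\le\br{\eta}\br{\xi-\eta}\qquad(\xi,\eta\in\R^d).
\end{equation}
For a finite signed measure $\mu$ on $\R^d$ and $s\ge0$, let
\[
\widehat\mu(\xi):=\int e^{-2\pi i\,\xi\cdot y}\,d\mu(y),\qquad
\|\mu\|_s:=\sup_{\xi\in\R^d}\br{\xi}^{s/2}|\widehat\mu(\xi)|.
\]
The quantity $\|\mu\|_s$ satisfies the triangle inequality, is non-decreasing in $s$, and is at least $|\mu(\R^d)|$. We identify an integrable function $f$ with the measure $f(y)\,dy$. A \emph{bump} is a non-negative, compactly supported $C^\infty$ function that is not identically zero. The Fourier transform of a bump decays faster than every power of $\br{\xi}$.

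Let $\Prob(A)$ be the set of Borel probability measures whose support is contained in $A$. If $A$ is compact, then $\Prob(A)$ is compact and metrizable in the weak topology (\cite[Thm.\ 17.22]{Kechris}). With the convention $\sup\emptyset=0$, the \emph{Fourier dimension} is
\[
\fdim(A):=\sup\{s\in[0,d]\st(\exists\mu\in\Prob(A))(\|\mu\|_s<\infty)\}.
\]
We write $\dim_*$ for either of $\hdim$ and $\fdim$, and $\dim$ for their common value on a Salem set. The next two facts are classical, and we recall why they hold.

\begin{fact}\label{fact:energy}
Let $\mu$ be a compactly supported probability measure on $\R^d$ and let $A$ be compact. If $\hdim(A)<s\le d$ and $\|\mu\|_s<\infty$, then $\mu(A)=0$. In particular $\fdim(A)\le\hdim(A)$.
\end{fact}

Indeed, for $\hdim(A)<t<s$ the energy $\iint|y-z|^{-t}\,d\mu(y)\,d\mu(z)$ is a constant multiple of $\int|\widehat\mu(\xi)|^2|\xi|^{t-d}\,d\xi$ (\cite[Lem.\ 12.12]{Mattila}), which is finite. A set of Hausdorff dimension less than $t$ carries no non-zero measure of finite $t$-energy (\cite[Thm.\ 8.7]{Mattila}), so the restriction of $\mu$ to $A$ is zero.

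\begin{fact}\label{fact:cantor}
Let $C\subset[0,1]^d$ be the middle-third Cantor set, placed on the first coordinate axis. Then $\hdim(C)=\log2/\log3$ and $\fdim(C)=0$.
\end{fact}

For the first value see \cite[Sec.\ 4.10]{Mattila}. For the second, take a smooth $1$-periodic function $\psi$ on $\R$ that has mean $1$ and vanishes outside $(1/3,2/3)+\Z$. Its Fourier coefficients $b_k$ are absolutely summable, and for $\mu\in\Prob(C)$ and $n\in\N$ we have
$0=\int\psi(3^ny_1)\,d\mu(y)=1+\sum_{k\ne0}b_k\,\widehat\mu(-3^nk,0,\dots,0)$.
Hence $\widehat\mu$ does not tend to $0$ at infinity.

\medskip
For descriptive set theory we follow \cite{Kechris}. Let $X\subset\R^d$ be closed. The \emph{upper Fell topology} on the closed subsets of $X$ is generated by the sets $\{A\st A\cap K=\emptyset\}$ with $K\subset X$ compact. Adding the sets $\{A\st A\cap U\neq\emptyset\}$ with $U$ open gives the \emph{Fell topology}, which is Polish. Allowing, in addition, all closed $K$ gives the \emph{Vietoris topology}. We denote the first two spaces by $\hypF_U(X)$ and $\hypF(X)$, or by $\hypK_U(X)$ and $\hypK(X)$ when $X$ is compact. In that case the Fell and Vietoris topologies agree, and on non-empty sets they are induced by the Hausdorff metric $\hmetric$.

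All the $\bSigma^0_2$ sets below are countable unions of closed sets. A set is $\bPi^0_3$ if its complement is a countable union of differences of $\bSigma^0_2$ sets. This form of the definition is equivalent to the usual one in metrizable spaces, and is the standard one in general spaces (see \cite[Sec.\ 2.3]{MVeff}). The sets
\begin{align*}
Q_2&:=\{x\in2^{\N}\st x(n)=1\text{ for only finitely many }n\},\\
P_3&:=\{x\in2^{\N\times\N}\st\text{for each }i,\ x(i,j)=1\text{ for only finitely many }j\}
\end{align*}
are $\bSigma^0_2$-complete and $\bPi^0_3$-complete respectively (\cite[Sec.\ 23.A]{Kechris}). To prove that a set is hard for one of these classes, it therefore suffices to exhibit $Q_2$ or $P_3$ as its preimage under a continuous map. Such a map is called a \emph{reduction}.

\section{The complexity of closed Salem subsets of \texorpdfstring{$[0,1]^d$}{[0,1]d}}
\label{sec:cube}

We begin with the upper bounds. They are proved for the upper Fell topology, and so hold for every finer topology.

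\begin{proposition}\label{prop:upper}
Let $X\subset\R^d$ be compact. Then
\begin{itemize}
\item $\{(A,p)\in\hypK_U(X)\times[0,d]\st\dim_*(A)>p\}$ is $\bSigma^0_2$;
\item $\{(A,p)\in\hypK_U(X)\times[0,d]\st\dim_*(A)\ge p\}$ is $\bPi^0_3$;
\item $\{A\in\hypK_U(X)\st A\text{ is Salem}\}$ is $\bPi^0_3$.
\end{itemize}
\end{proposition}
\begin{proof}
For $s>0$ and $n\ge1$, we claim that the following subsets of $\hypK_U(X)$ are closed:
\[
D_{s,n}:=\{A\st\hmeas^s_\infty(A)\ge1/n\},\qquad
E_{s,n}:=\{A\st(\exists\mu\in\Prob(A))(\|\mu\|_s\le n)\}.
\]
If $A\notin D_{s,n}$, take an open cover $\{U_i\}_i$ of $A$ with $\sum_i\diam(U_i)^s<1/n$. The sets that miss $X\setminus\bigcup_iU_i$ form a neighborhood of $A$ disjoint from $D_{s,n}$.

If $A\notin E_{s,n}$, consider $M:=\{\mu\in\Prob(X)\st\|\mu\|_s\le n\}$. It is compact, since each map $\mu\mapsto\widehat\mu(\xi)$ is continuous. Every $\mu\in M$ satisfies $\mu(B)>0$ for some open ball $B$ whose closure misses $A$. This condition is open in $\mu$, so finitely many such balls serve for all of $M$. The sets that miss their closures form a neighborhood of $A$ disjoint from $E_{s,n}$.

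Now $\hdim(A)>p$ iff there are a rational $s\in(0,d]$ and $n\ge1$ with $p\le s-1/n$ and $A\in D_{s,n}$. The same holds for $\fdim$ and $E_{s,n}$, which proves the first item. The other two follow because, with $q$ ranging over the rationals in $[0,d]$,
\begin{equation}\label{eq:thresholds}
\begin{aligned}
\dim_*(A)<p&\iff(\exists q)(p>q\ \land\ \dim_*(A)\not>q),\\
A\text{ is not Salem}&\iff(\exists q)(\hdim(A)>q\ \land\ \fdim(A)\not>q).
\end{aligned}
\end{equation}
The last equivalence uses $\fdim(A)\le\hdim(A)$.
\end{proof}

We turn to the lower bounds. The next lemma makes the support of a bump thin, while changing little both its Fourier transform and the position of its support.

\begin{lemma}\label{lem:step}
Let $f$ be a bump supported in $[0,1]^d$, let $0\le s<t$ and let $\eps>0$. There is a bump $f^*$ with $\spt f^*\subset\spt f$ such that
\[
\textup{(a)}\ \ \hmeas^t_\infty(\spt f^*)<\eps,\qquad
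\textup{(b)}\ \ \|f^*-f\|_s<\eps,\qquad
\textup{(c)}\ \ \hmetric(\spt f^*,\spt f)<\eps.
\]
\end{lemma}
\begin{proof}
Fix $s<u<v<t$ and a bump $\varphi$ of integral $1$ supported in the unit ball. For $N\ge1$ let $r:=N^{-1/v}\le1$. Given $z_1,\dots,z_N\in[0,1]^d$, the function
\[
g_N(y):=\frac1{Nr^d}\sum_{j=1}^N\sum_{l\in\Z^d}\varphi\Big(\frac{y-z_j-l}{r}\Big)
\]
is smooth, non-negative and $\Z^d$-periodic. Its Fourier coefficients are
\[
c_k=\widehat\varphi(rk)\cdot\frac1N\sum_{j=1}^Ne^{-2\pi i\,k\cdot z_j}\qquad(k\in\Z^d),
\]
and in particular $c_0=1$. We show that, for suitable points $z_j$, the function $f^*:=fg_N$ has the three properties for all large $N$.

(a) For any choice of the points, $\spt(fg_N)$ is covered by $5^dN$ closed balls of radius $r$, and $Nr^t=N^{1-t/v}\to0$.

(b) Choose the points independently and uniformly at random, and fix an integer $m$ with $m(u-s)>d$. For $k\ne0$ the variables $w_j:=e^{-2\pi i\,k\cdot z_j}$ are independent and uniform on the unit circle. A product $w_{i_1}\cdots w_{i_m}\overline{w_{j_1}\cdots w_{j_m}}$ has mean $1$ if $(j_1,\dots,j_m)$ is a rearrangement of $(i_1,\dots,i_m)$, and mean $0$ otherwise. Hence $\mathbb{E}|\sum_jw_j|^{2m}\le m!\,N^m$. Moreover $|\widehat\varphi(rk)|^2\le\|\varphi\|_u^2\,r^{-u}\br{k}^{-u}$, because $\br{rk}\ge r\br{k}$. Therefore
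\[
\mathbb{E}\sum_{k\ne0}\big(\br{k}^{s/2}|c_k|\big)^{2m}
\le m!\,\big(\|\varphi\|_u^2\,N^{u/v-1}\big)^m\sum_{k\neq0}\br{k}^{-m(u-s)}.
\]
The last series converges, so the right-hand side tends to $0$ as $N\to\infty$. For each $N$, fix points for which the sum on the left is at most its mean. Then
\[
\delta_N:=\sup_{k\ne0}\br{k}^{s/2}|c_k|\longrightarrow0.
\]
For any bump $h$, expanding $g_N$ in its Fourier series gives $\widehat{hg_N}(\xi)-\widehat h(\xi)=\sum_{k\ne0}c_k\widehat h(\xi-k)$. By \eqref{eq:weight},
\begin{equation}\label{eq:approx}
\|hg_N-h\|_s\le\delta_N\,\sup_{\xi\in\R^d}\sum_{k\in\Z^d}\br{\xi-k}^{s/2}|\widehat h(\xi-k)|\longrightarrow0,
\end{equation}
where the supremum is finite because $\widehat h$ decays rapidly. Now take $h=f$.

(c) Cover $\spt f$ by finitely many open balls of radius $\eps/3$ centered in $\spt f$. For each such ball $B$, pick a bump $h$ supported in the non-empty open set $B\cap\{f>0\}$. By \eqref{eq:approx}, $\int hg_N\to\int h>0$. So, for large $N$, the function $fg_N$ is positive somewhere in each of these balls. Thus it is a bump, and (c) follows since $\spt(fg_N)\subset\spt f$.
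\end{proof}

\begin{theorem}\label{thm:liminf}
To each sequence $a\in[0,d]^{\N}$ one can assign a non-empty compact Salem set $S(a)\subset[0,1]^d$ so that
\[
\dim(S(a))=\liminf_{n\to\infty}a_n,
\]
and $\hmetric(S(a),S(b))\le2^{-n}$ whenever $a_i=b_i$ for all $i<n$.
\end{theorem}
\begin{proof}
Fix a bump $f_0$ of integral $1$ supported in $[0,1]^d$, and fix one $f^*$ for each quadruple $(f,s,t,\eps)$ in Lemma~\ref{lem:step}. Put $\eps_n:=2^{-n-2}$, and let $f_{n+1}$ be the bump assigned to $(f_n,\,a_n,\,a_n+\eps_n,\,\eps_n)$. Define
\[
S(a):=\bigcap_{n\in\N}\spt f_n.
\]
A decreasing sequence of non-empty compact sets converges in $\hmetric$ to its intersection, so (c) gives $\hmetric(\spt f_n,S(a))\le\sum_{j\ge n}\eps_j=2^{-n-1}$. Since $f_n$ depends only on $a_0,\dots,a_{n-1}$, the last assertion follows.

Let $\ell:=\liminf_na_n$. By Fact~\ref{fact:energy}, it remains to show that $\hdim(S(a))\le\ell\le\fdim(S(a))$.

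If $t>\ell$, then $a_n+\eps_n\le t$ for infinitely many $n$. For each such $n$, (a) provides a cover of $S(a)$ with $\sum_i\diam(U_i)^{a_n+\eps_n}<\eps_n$. All these diameters are less than $1$, so $\hmeas^t_\infty(S(a))<\eps_n$. Hence $\hmeas^t_\infty(S(a))=0$, which proves the first inequality.

If $0\le s<\ell$, there is $n_0$ such that $s\le a_n$ for all $n\ge n_0$. By (b), $\|f_n\|_s\le\|f_{n_0}\|_s+1/2$ for these $n$. Also by (b), $\int f_n\ge1/2$ for every $n$. Let $\mu\in\Prob([0,1]^d)$ be a subsequential limit of the probability measures $f_n/\int f_n$. Then $\mu$ is supported in every $\spt f_n$, hence in $S(a)$. Passing to the limit at each frequency gives $\|\mu\|_s\le2\|f_{n_0}\|_s+1<\infty$, which proves the second inequality.
\end{proof}

If each term of a sequence $a(x)$ depends on finitely many bits of $x$, then $x\mapsto S(a(x))$ is a continuous map into $\hypK([0,1]^d)$. The next two results use maps of this form.

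\begin{proposition}\label{prop:sigma2}
For $q\in[0,d]$ there is a continuous map $G_q\colon2^{\N}\to\hypK([0,1]^d)$ such that $G_q(x)$ is a Salem set, of dimension $q$ if $x\in Q_2$ and of dimension $0$ otherwise. Consequently $\{A\in\hypK([0,1]^d)\st\dim_*(A)>p\}$ is $\bSigma^0_2$-complete for $0\le p<d$.
\end{proposition}
\begin{proof}
Let $G_q(x):=S(a)$, where $a_n:=q\,(1-x(n))$. The map $G_d$ reduces $Q_2$ to the set in question, which is $\bSigma^0_2$ by Proposition~\ref{prop:upper}.
\end{proof}

\begin{theorem}\label{thm:pi3}
For $0<p\le d$ there is a continuous map $F_p\colon2^{\N\times\N}\to\hypK([0,1]^d)$ such that $F_p(x)$ is a Salem set, of dimension $p$ if $x\in P_3$ and of dimension less than $p$ otherwise. Consequently the families
\[
\{A\in\hypK([0,1]^d)\st\fdim(A)\ge p\}\subset\{A\in\hypK([0,1]^d)\st\hdim(A)\ge p\}
\]
are $\bPi^0_3$-complete, and every family between them is $\bPi^0_3$-hard.
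\end{theorem}
\begin{proof}
List $\N\times\N$ without repetitions as $(i_n,j_n)_{n\in\N}$, and let $F_p(x):=S(a)$, where
\[
a_n:=p\,\big(1-2^{-i_n}x(i_n,j_n)\big).
\]
If $x\in P_3$ then, for each $i$, only finitely many $n$ satisfy $i_n\le i$ and $x(i_n,j_n)=1$, so $a_n\to p$. If $x\notin P_3$, some row $i$ of $x$ has infinitely many $1$s, so $\liminf_na_n\le p(1-2^{-i})<p$. Thus $F_p$ reduces $P_3$ to each of the families mentioned. The upper bounds are in Proposition~\ref{prop:upper}.
\end{proof}

\begin{theorem}\label{thm:salem}
The Salem sets form a $\bPi^0_3$-complete subset of $\hypK([0,1]^d)$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:upper}, only hardness remains. Let $C$ be as in Fact~\ref{fact:cantor} and let $p:=\hdim(C)$. The map $x\mapsto F_p(x)\cup C$ is continuous, and all its values have Hausdorff dimension $p$. We claim that
\[
\fdim(F_p(x)\cup C)=\dim(F_p(x)).
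\]
The inequality $\ge$ holds by monotonicity. If it were strict, there would be $\mu\in\Prob(F_p(x)\cup C)$ and $s$ with $\dim(F_p(x))<s\le d$ and $\|\mu\|_s<\infty$. Fact~\ref{fact:energy} would give $\mu(F_p(x))=0$, hence $\mu\in\Prob(C)$, contradicting $\fdim(C)=0$. It follows that $F_p(x)\cup C$ is Salem exactly when $x\in P_3$.
\end{proof}

\section{The complexity of closed Salem subsets of \texorpdfstring{$\R^d$}{Rd}}
\label{sec:Rd}

To pass to $\R^d$ we only need to know that both dimensions can be computed on the cubes $X_n:=[-n,n]^d$. For the Fourier dimension this is the usual cut-off argument (cf.\ \cite[Lem.\ 1]{EPS}).

\begin{lemma}\label{lem:local}
If $A\subset\R^d$ is closed, then $\dim_*(A)=\sup_n\dim_*(A\cap X_n)$. In particular $\fdim(A)\le\hdim(A)$.
\end{lemma}
\begin{proof}
Only the inequality $\le$ for $\fdim$ needs an argument. Given $\mu\in\Prob(A)$ with $\|\mu\|_s<\infty$, take a bump $h$ with $\int h\,d\mu=1$. Then $h\mu\in\Prob(A\cap X_n)$ for some $n$, and $\widehat{h\mu}=\widehat h*\widehat\mu$. By \eqref{eq:weight},
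\[
\|h\mu\|_s\le\|\mu\|_s\int\br{\eta}^{s/2}|\widehat h(\eta)|\,d\eta<\infty.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:Rd}
Give the closed subsets of $\R^d$ the upper Fell, the Fell or the Vietoris topology. Then the upper bounds of Proposition~\ref{prop:upper} hold in this space, and the reductions of Section~\ref{sec:cube} are continuous as maps into it. In particular:
\begin{itemize}
\item $\{A\in\hypF(\R^d)\st\dim_*(A)>p\}$ is $\bSigma^0_2$-complete for $0\le p<d$;
\item $\{A\in\hypF(\R^d)\st\dim_*(A)\ge p\}$ is $\bPi^0_3$-complete for $0<p\le d$;
\item $\{A\in\hypF(\R^d)\st A\text{ is Salem}\}$ is $\bPi^0_3$-complete.
\end{itemize}
\end{theorem}
\begin{proof}
The map $A\mapsto A\cap X_n$ is continuous from $\hypF_U(\R^d)$ to $\hypK_U(X_n)$, because $A\cap X_n$ misses a compact set $K\subset X_n$ iff $A$ does. By Lemma~\ref{lem:local},
\[
\dim_*(A)>p\iff(\exists n)(\dim_*(A\cap X_n)>p),
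\]
so this condition is $\bSigma^0_2$ in $\hypF_U(\R^d)\times[0,d]$ by Proposition~\ref{prop:upper}. The other upper bounds follow from \eqref{eq:thresholds}, and all of them pass to the two finer topologies. Finally, $\hypK([0,1]^d)$ is a subspace of the Vietoris hyperspace of $\R^d$. The reductions are therefore continuous for the Vietoris topology, and hence for the two coarser ones.
\end{proof}

\section{Final remarks}
\label{sec:final}

Similarities preserve both dimensions, so the reductions can be placed inside any cube. The upper bounds and the reductions therefore apply to the compact subsets of any $X\subset\R^d$ with non-empty interior, for instance any non-degenerate interval of the line. We have not addressed the lightface results of \cite{MVeff}.

Constant sequences in Theorem~\ref{thm:liminf} give compact Salem sets of every dimension. Conversely, if their existence is taken as known (\cite[Ch.\ 17--18]{Kahane}), Lemma~\ref{lem:step} can be skipped. The following argument borrows from \cite{MV} the finite nets and the copies accumulating at the origin, but needs no restarts.

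Let $(q_j)_{j\in\N}$ be dense in $(0,d)$ and let $T_j\subset[0,2^{-j}]^d$ be a compact Salem set of dimension $q_j$. Fix finite sets $T_{j,n}\subset T_j$ with $\hmetric(T_{j,n},T_j)\le2^{-n-1}$. Put $T_j(a):=T_{j,n}$ if $n$ is the least index $\ge j$ with $a_n<q_j$, and $T_j(a):=T_j$ if there is no such index. The set
\[
S'(a):=\{0\}\cup\bigcup_{j\in\N}T_j(a)
\]
is compact. Since $\hdim$ is countably stable and $\fdim$ is monotone, it is Salem of dimension
\[
\sup\{q_j\st(\forall n\ge j)(a_n\ge q_j)\}=\liminf_{n\to\infty}a_n.
\]
If $a$ and $b$ agree below $n$ then, for each $j$, the sets $T_j(a)$ and $T_j(b)$ either coincide or both lie within $2^{-n-1}$ of $T_j$. Hence $\hmetric(S'(a),S'(b))\le2^{-n}$, and $S'$ has all the properties stated in Theorem~\ref{thm:liminf}.

\begin{thebibliography}{99}

\bibitem{Bluhm}
Bluhm, Christian, \emph{On a theorem of Kaufman: Cantor-type construction of linear fractal Salem sets}, Ark. Mat. \textbf{36} (1998), 307--316.

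\bibitem{CS}
Chen, Xianghong and Seeger, Andreas, \emph{Convolution powers of Salem measures with applications}, arXiv:1509.00460.

\bibitem{Denson}
Denson, Jacob, \emph{Large Salem sets avoiding nonlinear configurations}, arXiv:2110.09592.

\bibitem{EPS}
Ekstr\"om, Fredrik, Persson, Tomas, and Schmeling, J\"org, \emph{On the Fourier dimension and a modification}, J. Fractal Geom. \textbf{2} (2015), 309--337.

\bibitem{FH}
Fraser, Robert and Hambrook, Kyle, \emph{Explicit Salem sets in $\R^n$}, arXiv:1909.04581.

\bibitem{Hambrook}
Hambrook, Kyle, \emph{Explicit Salem sets and applications to metrical Diophantine approximation}, arXiv:1604.00411.

\bibitem{Kahane}
Kahane, Jean-Pierre, \emph{Some Random Series of Functions}, 2nd ed., Cambridge University Press, 1993.

\bibitem{Kaufman}
Kaufman, Robert, \emph{On the theorem of Jarn\'ik and Besicovitch}, Acta Arith. \textbf{39} (1981), 265--267.

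\bibitem{Kechris}
Kechris, Alexander S., \emph{Classical Descriptive Set Theory}, Springer-Verlag, 1995.

\bibitem{Korner}
K\"orner, Thomas W., \emph{Hausdorff and Fourier dimension}, Studia Math. \textbf{206} (2011), 37--50.

\bibitem{MV}
Marcone, Alberto and Valenti, Manlio, \emph{On the descriptive complexity of Salem sets}, arXiv:2009.09888.

\bibitem{MVeff}
Marcone, Alberto and Valenti, Manlio, \emph{Effective aspects of Hausdorff and Fourier dimension}, arXiv:2108.06941.

\bibitem{Mattila}
Mattila, Pertti, \emph{Geometry of Sets and Measures in Euclidean Spaces: Fractals and Rectifiability}, Cambridge University Press, 1995.

\bibitem{MM}
Mattila, Pertti and Mauldin, R. Daniel, \emph{Measure and dimension functions: measurability and densities}, Math. Proc. Cambridge Philos. Soc. \textbf{121} (1997), 81--100.

\bibitem{Salem}
Salem, Rapha\"el, \emph{On singular monotonic functions whose spectrum has a given Hausdorff dimension}, Ark. Mat. \textbf{1} (1951), 353--365.

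\end{thebibliography}

\end{document}
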